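\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\td}{\operatorname{trdeg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Exponential-Algebraic Closedness for triangular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zilber's Exponential-Algebraic Closedness conjecture, with Zariski
density of the solutions, for a class of block triangular systems. There may be
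any number of blocks, and each block may involve exponentials of arbitrary
algebraic functions of the unknowns of the earlier blocks. We also prove density
for towers of exponentials of any height, provided that they grow polynomially
along enough solutions. The obstacle in both cases is arithmetic: on a discrete
set of solutions, an exponential can satisfy a relation which is not a functional
identity. We exclude such relations by means of point counting, Ax's theorem, the
Manin--Mumford theorem for tori, and exponential sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$ and write $G_n=\Ga^n\times\Gm^n$, with coordinates $(z,w)$. An
\emph{exponential point} of $G_n$ is a point of the form $(z,e^z)$. An
irreducible subvariety $V\subseteq G_n$ is \emph{free} if, for every non-zero
$a\in\Z^n$, neither $a\cdot z$ nor $w^a$ is constant on $V$. Its \emph{additive
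projection} is the Zariski closure of its image in $\Ga^n$. Zilber's conjecture
predicts that the exponential points are Zariski dense in every free variety
which is \emph{rotund}, a dimension condition recalled in
Section~\ref{sec:prelim}.

Regard $z_1,\dots,w_n$ as functions on $V$. Inside an algebraic closure of
$\C(V)$, let $K_j$ be the algebraic closure of
$\C(z_1,w_1,\dots,z_j,w_j)$, and let $E_j$ be that of $\C(z_1,\dots,z_j)$. We
call a block of consecutive indices $I=\{i+1,\dots,j\}$
\begin{itemize}
\item \emph{dominant} if the coordinates $z_I$ are algebraically independent over
$K_i$ and the coordinates $w_I$ are algebraic over $K_i(z_I)$;
\item \emph{exponential} if $j=i+1$, $z_j\in K_i$ and $w_j\notin K_i$, and
\emph{algebraic-exponential} if moreover $z_j\in E_i$;
\item \emph{initial} if $i=0$ and the closure of the image of $V$ in $G_j$ has
dimension $j$ and either has a curve as its additive projection, or is a rotund
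product $L\times W$ with $L$ a linear subspace defined over $\R$.
\end{itemize}
Thus a dominant block introduces new unknowns $x$ and equations $e^x=\alpha(x)$
with $\alpha$ algebraic, while an exponential block gives a name to the
exponential of a quantity that is already determined. We call $V$
\emph{triangular} if $\{1,\dots,n\}$ is a union of consecutive blocks, each of
which is initial, dominant or algebraic-exponential. In that case $\dim V=n$.

Our main results are the following.

\begin{thm}\label{thm:main}
The exponential points are Zariski dense in every free triangular subvariety of
$G_n$.
\end{thm}

\begin{thm}\label{thm:towers}
Let $V\subseteq G_n$ be free, with a dominant block $\{1,\dots,r\}$ followed by
exponential blocks. Suppose that there are $\kappa,C>0$ such that, for
arbitrarily large $R$, the variety $V$ contains at least $R^{r-1+\kappa}$
exponential points with $|z|\le R^C$ whose vectors
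$(\Im z_1,\dots,\Im z_r)$ lie in $[-R,R]^r$ and have mutual distances at least
$1$. Then the exponential points are Zariski dense in $V$.
\end{thm}

For example, Theorem~\ref{thm:main} applies to the system
\[
e^x+e^{x^2}=1,\qquad e^y=y+e^{x^3},\qquad e^t=e^{xy}-e^{y^2}.
\]
It shows that this system has solutions, and that on these solutions there is no
unexpected algebraic relation between $x,y,t$ and exponentials of algebraic
functions of $x,y,t$. Freeness cannot be omitted: every solution of
$e^{2\pi ix}=1$ satisfies $e^{2\pi ix^2}=1$, although these two exponentials are
algebraically independent as functions.

\subsection{Exponential-Algebraic Closedness}

The conjecture comes from Zilber's work on pseudo-exponentiation \cite{Zil05}. By
a theorem of Bays and Kirby \cite{BK18}, it implies that the complex exponential
field is quasiminimal; see \cite{Dem26} for a recent account of that problem.
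Existence of exponential points was proved by Brownawell and Masser \cite{BM17}
when the additive projection is $\Ga^n$ (see also \cite{AKM23}), by Mantova and
Masser \cite{MM24} when it is a curve, and by Gallinaro \cite{Gal23} for products
$L\times W$ with $L$ linear. Dill and Gallinaro \cite{DG25} developed the last
case further and applied it to likely intersections in $\Gm^n$.

These results do not combine formally. To solve a second block over a solution of
a first one, we need a solution of the first block at which finitely many
expressions do not vanish. Those expressions involve new exponentials, and the
solutions of the first block form a discrete set, so functional transcendence
does not apply directly. Mantova and Masser point out in the introduction of
\cite{MM24} that Zariski density is unclear already for
\begin{equation}\label{eq:MM}
e^z+e^{\sqrt[9]{1-z^9}}=1.
\end{equation}
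For certain equations in one unknown, much stronger genericity statements are
known under Schanuel's conjecture \cite{Man16,DFT18}. Our results are
unconditional.

We do not prove the full conjecture, nor quasiminimality. In
Theorem~\ref{thm:main}, solutions of the individual blocks come from known
methods; what is new is the passage from blocks to systems, and the Zariski
density which makes it possible. Remark~\ref{rem:limit} describes a case of the
conjecture that our methods do not reach.

\subsection{Unlikely exponential points}

If $Y\subseteq G_n$ has dimension less than $n$, its intersection with the graph
of the exponential is unlikely. There is an arithmetic reason for it to be large
nevertheless. Let $Z\subsetneq\Ga^r$ be an irreducible variety defined over $\Q$,
and let $u\in\C^r$. Then every integer point of $Z$ gives an exponential point of
\begin{equation}\label{eq:arith}
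(u-2\pi iZ)\times\{e^u\}\subseteq G_r.
\end{equation}
We say that $Y$ has an \emph{arithmetic quotient} if one of the varieties $Y_A$
defined in Section~\ref{sec:prelim} has this form. A free variety has no
arithmetic quotient. The next theorem says that, without one, unlikely
exponential points are scarce.

\begin{thm}\label{thm:sparse}
Let $Y\subseteq G_n$ be irreducible of dimension less than $n$, with additive
projection $X$ and with no arithmetic quotient. There is a number $D$ such that
for every $\epsilon>0$ there are $c>0$ and a non-empty Zariski open
$U\subseteq Y$ with the following property. For every $R\ge1$, there are at most
$cR^\epsilon$ polynomials in $z$ of degree at most $D$, none vanishing
identically on $X$, such that every exponential point of $U$ with $|z|\le R$ is a
zero of one of them.
\end{thm}

\subsection{Strategy of the proofs}

To an exponential point we attach the integer vector
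$k=(\log w-z)/2\pi i$. On a given variety, these vectors lie in a set definable
in an o-minimal structure. We count them with the Pila--Wilkie theorem
\cite{PW06,Pil11} and analyse the semialgebraic pieces with Ax's theorem. This is
the strategy of Pila and Zannier \cite{PZ08}; it was applied to integer-valued
functions in \cite{JTW12}. The inequality that we obtain on each piece is a
functional form of the Schanuel property over the kernel from \cite{KZ14}, and
we make it uniform by compactness, as in \cite{Kir09}.

The outcome is that unlikely exponential points lie on few subvarieties on which
some monomials in $w$ are constant. For Theorem~\ref{thm:sparse}, we show that
these constants are torsion translates of each other and apply Laurent's theorem.
For Theorems~\ref{thm:main} and~\ref{thm:towers}, we compare this upper bound
with a polynomial lower bound for the number of solutions of one block.
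Uniformity is needed because the fibres over solutions of the earlier blocks need
not be free: an exponent such as $xy$ is a rational multiple of $y$ whenever $x$
is rational.

One kind of block escapes this argument, namely an equation $e^t=\phi$ in which
$\phi$ does not depend on $t$. Its solutions form an arithmetic progression, on
which integer-valued polynomials do give unexpected relations. We use exponential
sums to reduce these relations to finitely many conditions on the earlier blocks,
and we avoid those conditions by induction.

\subsection{Applications}

Theorem~\ref{thm:main} answers the question about \eqref{eq:MM}, and gives a
Nullstellensatz for equations with algebraic exponents
(Corollary~\ref{cor:null}). The growth condition in Theorem~\ref{thm:towers} is
automatic for real trigonometric towers (Corollary~\ref{cor:trig}). Here is a
special case.

\begin{coro}\label{cor:tan}
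Put $s_0(x)=x$ and $s_{l+1}(x)=\sin(xs_l(x))$. No non-zero polynomial in
$s_0,\dots,s_m$ with complex coefficients vanishes at all real solutions of
$\tan x=x$.
\end{coro}

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects the results that we quote. In
Section~\ref{sec:typical} we prove a uniform covering statement for exponential
points and deduce Theorem~\ref{thm:sparse}. Section~\ref{sec:spread} constructs
large sets of solutions and shows that they remain in general position when
exponential blocks are added. Theorems~\ref{thm:main} and~\ref{thm:towers} are
proved in Section~\ref{sec:proofs}, and the applications in
Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Varieties and coordinates}

Let $A\subseteq\Q^n$ be a subspace of dimension $r$. A basis $a_1,\dots,a_r$ of
$A\cap\Z^n$ defines a homomorphism
\[
\pi_A:G_n\to G_r,\qquad
(z,w)\mapsto(a_1\cdot z,\dots,a_r\cdot z,w^{a_1},\dots,w^{a_r}),
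\]
which maps exponential points to exponential points. For an irreducible
$Y\subseteq G_n$, let $Y_A$ be the Zariski closure of $\pi_A(Y)$. We use the same
notation for subvarieties of $\Ga^n$ and of $\Gm^n$. The variety $Y$ is
\emph{rotund} if $\dim Y_A\ge\dim A$ for all $A$.

A subvariety has \emph{complexity at most $D$} if it is the zero set of
polynomials of degree at most $D$. We use freely that the irreducible components
of such a variety, and the closure of its image under a fixed morphism, have
complexity bounded in terms of $D$.

\begin{rem}\label{rem:isogeny}
A non-singular integer matrix defines an isogeny of $G_n$ which maps exponential
points to exponential points. To prove that exponential points are dense in $V$,
we may therefore replace $V$ by a component of its preimage, which is free if $V$
is. In this way we may pass from $z_1,\dots,z_n$ to any other basis of their
$\Q$-span, after dividing it by a positive integer. We call this a
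\emph{change of coordinates}.
\end{rem}

\subsection{O-minimality}

Definable means definable with parameters in $\R_{\mathrm{an},\exp}$. This
structure is o-minimal and has analytic cell decomposition \cite{DM94}. The
exponential is definable on the strip $0\le\Im u<2\pi$. For an exponential point
$(z,w)$, let $u$ be the logarithm of $w$ with $\Im u\in[0,2\pi)^n$, and put
\[
k(z,w)=(u-z)/2\pi i\in\Z^n.
\]

We need two counting results. The first is the standard covering bound
\cite[Chapter~5]{YC04}: the members of a definable family of subsets of $\R^d$
with empty interior meet $O(R^{d-1})$ of the unit cubes in $[-R,R]^d$, uniformly
in the family. The second is the following.

\begin{thm}[{\cite[Theorem 3.6]{Pil11}}]\label{thm:PW}
Let $(T_y)$ be a definable family of subsets of $\R^n$ and let $\epsilon>0$.
There are $c$ and $D$ such that, for all $y$ and all $R\ge1$, the set
$T_y\cap\Z^n\cap[-R,R]^n$ is covered by at most $cR^\epsilon$ connected real
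analytic manifolds $B\subseteq T_y$, each contained in a complex algebraic set of
dimension $\dim B$ and complexity at most $D$.
\end{thm}

In \cite{Pil11}, the sets $B$ are \emph{blocks}: they belong to finitely many
definable families and are open in members of semialgebraic families. The form
above follows by stratifying those semialgebraic families into Nash manifolds and
taking connected components.

\subsection{Transcendence and Diophantine results}

\begin{thm}[{\cite[Theorem 3]{Ax71}}]\label{thm:Ax}
Let $F$ be a field of characteristic $0$ with derivations $\partial_j$ and field
of common constants $C$. Let $u_1,\dots,u_r\in F$ be $\Q$-linearly independent
modulo $C$, and let $w_1,\dots,w_r\in F^\times$ satisfy
$\partial_jw_i=w_i\partial_ju_i$. Then
$\td_CC(u,w)\ge r+\operatorname{rank}(\partial_ju_i)$.
\end{thm}

In particular, if $g_1,\dots,g_s$ are branches of algebraic functions of one
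variable with non-constant differences, then $e^{g_1},\dots,e^{g_s}$ are linearly
independent over the algebraic functions.

We use Laurent's theorem \cite{Lau84}: an irreducible subvariety of $\Gm^r$ with
a Zariski dense set of torsion points is a coset of a subtorus. We also use that
an irreducible curve over $\Q$ which is not a line has $O(R^{2/3})$ integer
points of size at most $R$. This follows from \cite{BP89} by projecting to a
plane.

\begin{lem}\label{lem:means}
Let $\rho_0,\eta>0$. There is a positive integer $M$ with the following property.
Let $p(k)$ be a finite sum of terms $p_\rho k^\rho$, with $p_\rho\in\R$ and
$\rho\in\Q\cap(0,\rho_0]$. Then
$\lim_{K\to\infty}K^{-1}\sum_{k=1}^Ke^{2\pi ip(k)}$ exists, and it has absolute
value less than $\eta$ unless $Mp\in\Z[k]$.
\end{lem}

\begin{proof}
If $p\notin\Q[k]$, then $|p(k)-q(k)|/\log k\to\infty$ for every $q\in\Q[k]$. So
$p(k)$ is uniformly distributed modulo $1$ by \cite[Theorem 1.3]{Bos94}, and the
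limit is $0$. If $p\in\Q[k]$ and $q$ is the least common denominator of its
coefficients, the limit is a normalised complete exponential sum modulo $q$. By
Hua's bound \cite{Hua40}, it is $O_{\rho_0}(q^{-1/(2\rho_0)})$. Take $M=q_0!$
with $q_0$ large.
\end{proof}

\section{Typical subvarieties and unlikely exponential points}\label{sec:typical}

\begin{defn}
Let $A\subseteq\Q^n$ be a subspace. An irreducible variety $Y\subseteq G_n$ is
\emph{$A$-typical} if $w^a$ is constant on $Y$ for all $a\in A\cap\Z^n$, and
\[
\dim Y-\dim Y_A\ge n-\dim A.
\]
\end{defn}

\begin{lem}\label{lem:typical}
Given $n$ and $D$, there are $D'$ and a finite set $\mathcal A$ of subspaces of
$\Q^n$ with the following property. Let $Y\subseteq G_n$ have complexity at most
$D$. Let $M$ be a connected real analytic manifold of pairs
$(z,u)\in\C^n\times\C^n$ such that $(z,e^u)\in Y$ and $k=(u-z)/2\pi i$ is real.
Let $b$ be the generic rank of $k$ on $M$, and suppose that $k(M)$ lies in a
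complex algebraic set of dimension $b$ and complexity at most $D$. Then the
points $(z,e^u)$ lie in a subvariety of $Y$ of complexity at most $D'$ which is
$A$-typical for some $A\in\mathcal A$.
\end{lem}

\begin{proof}
Suppose not. Enumerate the subspaces of $\Q^n$, and let $(Y_\nu,M_\nu)$ be a
counterexample for $D'=\nu$ and the first $\nu$ subspaces. We may assume that $b$
and $e=\dim M_\nu$ do not depend on $\nu$. In a chart of $M_\nu$, the functions
$z,u,k$ and $w=e^u$ become elements of the fraction field of
$\C[[t_1,\dots,t_e]]$. Since $M_\nu$ is connected, a polynomial relation between
these series holds on all of $M_\nu$.

Take a non-principal ultraproduct. We obtain a differential field whose field of
constants $C$ is an ultrapower of $\C$, and tuples $z,u,k,w$ in it. The Jacobian
of $k$ has rank $b$, and $\td_CC(k)\le b$. Let
$A=\{a\in\Q^n: a\cdot u\in C\}$ and $r=n-\dim A$.

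Let $s$ and $s'\ge b$ be the ranks of the Jacobians of $u$ and of $(u,k)$. By
Theorem~\ref{thm:Ax}, $\td_CC(u,w)\ge r+s$. The gradient of any element algebraic
over $C(u,w)$ lies in the span of the gradients of the $u_i$. Hence $s'-s$ of the
$k_i$ are algebraically independent over $C(u,w)$. Since $C(u,w,k)=C(z,w,k)$, we
get $\td_CC(z,w,k)\ge r+b$, and so
\[
\td_{C(k)}C(z,w,k)\ge r.
\]
For $a\in A\cap\Z^n$ we have $w^a\in C$ and
$a\cdot z=a\cdot u-2\pi i\,a\cdot k\in C(k)$. Thus $\pi_A(z,w)$ has coordinates
in $C(k)$, and $(z,w)$ has transcendence degree at least $r$ over
$C(\pi_A(z,w))$. In other words, the locus $Y'$ of $(z,w)$ over $C$ is
$A$-typical.

By \L o\'s's theorem, $Y'$ is the ultraproduct of varieties
$Y'_\nu\subseteq Y_\nu$ of bounded complexity. For almost all $\nu$, the variety
$Y'_\nu$ is irreducible and $A$-typical and contains the image of $M_\nu$. For
large $\nu$, this contradicts the choice of $(Y_\nu,M_\nu)$.
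\end{proof}

\begin{prop}\label{prop:cover}
Given $n$, $D$ and $\epsilon>0$, there are $c$, $D'$ and a finite set
$\mathcal A$ of subspaces of $\Q^n$ with the following property. For every
$Y\subseteq G_n$ of complexity at most $D$ and every $R\ge1$, the exponential
points of $Y$ with $|z|\le R$ are covered by at most $cR^\epsilon$ subvarieties
of $Y$ of complexity at most $D'$, each of which is $A$-typical for some
$A\in\mathcal A$.
\end{prop}

\begin{proof}
The sets
\[
\{(k,u)\in\R^n\times\C^n:\Im u\in[0,2\pi)^n,\ (u-2\pi ik,e^u)\in Y\}
\]
form a definable family. Decompose its total space into analytic cells, with the
variables in the order: parameters of $Y$, then $k$, then $u$. Each set in the
family is then a union of boundedly many cells $\mathcal C$, and each
$\mathcal C$ is an analytically trivial bundle with connected fibres over its
projection $T\subseteq\R^n$.

An exponential point with $|z|\le R$ gives a point of some $\mathcal C$ with
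$k\in\Z^n$ and $|k|=O(R)$. By Theorem~\ref{thm:PW}, these vectors $k$ lie on
$O(R^\epsilon)$ manifolds $B\subseteq T$. The part of $\mathcal C$ over $B$ is a
connected real analytic manifold on which $k$ has rank $\dim B$. Apply
Lemma~\ref{lem:typical} to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Put $\delta(A)=\dim Y_A-\dim A$. Among the subspaces on which $\delta$ is
minimal, choose one of least dimension. Then $\delta(A)<0$. It is enough to prove
the theorem for $Y_A$, since we can pull back open sets and polynomials. We may
therefore assume that $\delta(A)>\delta(\Q^n)$ for every proper subspace $A$,
that is,
\begin{equation}\label{eq:smallfibres}
\dim Y-\dim Y_A<n-\dim A.
\end{equation}

Apply Proposition~\ref{prop:cover}. Choose a non-empty open $U\subseteq Y$ on
which the fibres of $\pi_A|_Y$ have dimension $\dim Y-\dim Y_A$, for all
$A\in\mathcal A$. On an $A$-typical variety, every component of every fibre of
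$\pi_A$ has dimension at least $n-\dim A$. By \eqref{eq:smallfibres}, such a
subvariety of $Y$ can meet $U$ only if $A=\Q^n$. Hence $w$ takes at most
$cR^\epsilon$ values on the exponential points of $U$ with $|z|\le R$. It remains
to shrink $U$ and to find one suitable polynomial for each of these values.

Let $W$ be the closure of the image of $Y$ in $\Gm^n$. Suppose first that
$Y\ne X\times W$. Choose a polynomial $P(z,w)$ which vanishes on $Y$ but not on
$X\times W$. For $w$ outside a proper subvariety of $W$, the polynomial
$P(\cdot,w)$ does not vanish on $X$, and we are done.

Now suppose that $Y=X\times W$. For $u\in\C^n$ with $e^u\in W$, put
$Z_u=(u-X)/2\pi i$. The exponential points of $Y$ with $w=e^u$ correspond to the
integer points of $Z_u$. If $Z_u$ is not defined over $\Q$, there is an
automorphism $\sigma$ of $\C$ with $\sigma(Z_u)\ne Z_u$. The integer points of
$Z_u$ lie on $\sigma(Z_u)$, which has the same dimension and complexity. So one
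of the equations of $\sigma(Z_u)$ provides the required polynomial. It is
therefore enough to show that
\[
\mathcal E=\{e^u\in W: Z_u\text{ is defined over }\Q\}
\]
is not Zariski dense in $W$.

Suppose that it is dense, and fix $u_0$ with $e^{u_0}\in W$ and $Z_{u_0}$ defined
over $\Q$. The group $\Lambda$ of translations preserving $X$ is a linear
subspace. It is also the stabiliser of $Z_{u_0}$, so it is defined over $\Q$. Let
$A\subseteq\Q^n$ be its annihilator. If $Z_u$ is defined over $\Q$ and
$v=(u-u_0)/2\pi i$, then $Z_u=Z_{u_0}+v$, so $\sigma(v)-v\in\Lambda$ for all
$\sigma$. Thus $a\cdot v\in\Q$ for all $a\in A$. Hence the image of $\mathcal E$
in $W_A$ consists of torsion translates of a single point. By Laurent's theorem,
$W_A$ is a coset of a subtorus.

Let $A'\subseteq A$ be the span of the characters which are constant on $W_A$.
Since $\dim X+\dim W<n$,
\[
\dim X_{A'}\le\dim X_A=\dim X-\dim\Lambda<\dim A-\dim W_A=\dim A'.
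\]
So $Y_{A'}$ has the form \eqref{eq:arith}, with $Z=(Z_{u_0})_{A'}$. This is an
arithmetic quotient, a contradiction.
\end{proof}

\begin{rem}\label{rem:arith}
Suppose that no $a\cdot z$ with $a\in\Z^n\setminus\{0\}$ is constant on $Y$. Then
the variety $Z$ in an arithmetic quotient of $Y$ is not an affine subspace. In
particular, $\dim Z\ge1$ and $r\ge2$.
\end{rem}

\section{Sets of solutions in general position}\label{sec:spread}

\subsection{Initial blocks}

\begin{defn}
Let $V\subseteq G_n$ be irreducible, with additive projection $X$. Let
$R_\nu\to\infty$, and let $S_\nu$ be non-empty finite sets of exponential points
of $V$ with $|z|\le R_\nu$. The sequence $(S_\nu)$ is \emph{spread} if the
following hold.
\begin{enumerate}
\item[(i)] There is $\kappa>0$ such that, for every $D$ and all large $\nu$,
every polynomial in $z$ of degree at most $D$ which does not vanish on $X$
vanishes at no more than $R_\nu^{-\kappa}\#S_\nu$ points of $S_\nu$.
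\item[(ii)] For every $g\in\C(X)$ there is $C$ such that $g$ is defined and
$|g|\le R_\nu^C$ at all but $o(\#S_\nu)$ points of $S_\nu$.
\item[(iii)] Every proper subvariety of $V$ contains $o(\#S_\nu)$ points of
$S_\nu$.
\end{enumerate}
\end{defn}

By (iii), exponential points are Zariski dense in a variety with a spread
sequence. We say that a subvariety is \emph{heavy} if it contains a proportion of
$S_\nu$ that is bounded below along some subsequence.

\begin{lem}\label{lem:heavy}
Suppose that $\dim V=n$, and that $(S_\nu)$ satisfies {\rm(i)} but not
{\rm(iii)}. Then there is a heavy irreducible $Y\subsetneq V$ which has additive
projection $X$ and has an arithmetic quotient.
\end{lem}

\begin{proof}
Let $Y\subsetneq V$ be a minimal heavy subvariety. It is irreducible, and its
additive projection is $X$ by (i). If it had no arithmetic quotient,
Theorem~\ref{thm:sparse} with $\epsilon=\kappa/2$ and condition (i) would show
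that $U$ contains $o(\#S_\nu)$ points of $S_\nu$. Then $Y\setminus U$ would be
heavy, against minimality.
\end{proof}

\begin{prop}\label{prop:algexp}
Let $V^+\subseteq G_{n+1}$ be free, and suppose that its last index is an
algebraic-exponential block. Let $V$ be the closure of its image in $G_n$. If $V$
has dimension $n$ and has a spread sequence, then $V^+$ has a spread sequence.
\end{prop}

\begin{proof}
We have $V^+=\widetilde V\times\Gm$, where $\widetilde V\to V$ is dominant and
generically finite. The map $X^+\to X$ between the additive projections is also
dominant and generically finite. By (iii), all but $o(\#S_\nu)$ points of $S_\nu$
lift to $\widetilde V$. Choose one lift of each, and put $w_{n+1}=e^{z_{n+1}}$.

Every element of $\C(X^+)$ is a root of a monic polynomial over $\C(X)$. By (ii),
it is therefore polynomially bounded at almost all the lifts. This applies to
$z_{n+1}$. After discarding $o(\#S_\nu)$ points and replacing $R_\nu$ by a fixed
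power, we obtain a sequence on $V^+$ which satisfies (ii). It satisfies (i)
because a proper subvariety of $X^+$ of bounded complexity maps into a proper
subvariety of $X$ of bounded complexity.

If (iii) fails, let $Y$ be as in Lemma~\ref{lem:heavy}. Then $Y$ dominates $V$,
by (iii) for $V$. By Remark~\ref{rem:arith}, the vectors $a$ for which $w^a$ is
constant on $Y$ form a group of rank at least $2$. So there is a non-zero one with
$a_{n+1}=0$. Then $w^a$ is constant on $V$, against freeness.
\end{proof}

\begin{prop}\label{prop:linear}
Let $V=L\times W\subseteq G_n$ be free and rotund of dimension $n$, with $L$ a
linear subspace defined over $\R$. Then $V$ has a spread sequence.
\end{prop}

\begin{proof}
Let $d=\dim L$, and let $\mathbb S$ be the compact torus in $\Gm^n(\C)$. By
\cite[Proposition 3.5]{DG25}, rotundity implies that $W(\C)/\exp(L(\C))$ contains
a ball centred on $\mathbb S$. This set is a countable union of compact sets in
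which the element of $L$ is bounded. By Baire's theorem, there are $j>0$ and a
non-empty open $O\subseteq\mathbb S$ such that every point of $O$ has the form
$we^{-\ell}$, with $w\in W$, $\ell\in L$ and $|\ell|\le j$.

By freeness and Kronecker--Weyl, the map $y\mapsto e^{iy}$ on $L(\R)$ is
equidistributed in $\mathbb S$. So there are $\gg R^d$ points $y\in L(\R)$ with
$|y|\le R-j$ and $e^{iy}\in O$, at mutual distances greater than $2j+1$. Each
gives an exponential point of $V$ with $z=iy+\ell$ and $|\ell|\le j$. Let $S_R$
be the set of these points, for $R\in\mathbb N$ large.

Let $P$ be a non-zero polynomial of degree at most $D$ on $L$. Let $N_P$ be the
set of $y\in L(\R)$ such that $iy$ is within $j$ of a zero of $P$. It contains no
ball of radius $j'$, for some $j'=j'(D)$. Otherwise, by translating, rescaling,
normalising the polynomials and passing to a limit, we would obtain a non-zero
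polynomial vanishing on a ball of $iL(\R)$. So $N_P$ lies within $j'$ of its
boundary, which has empty interior. By the covering bound, $P$ vanishes at
$O_D(R^{d-1})$ points of $S_R$. This proves (i).

For a fixed $P$ of degree $e$ with leading form $P_e$, we have
$P(z)=P_e(iy)+O(R^{e-1})$ on $S_R$. Hence $|P|$ is bounded below outside
$o(R^d)$ points, which gives (ii). A variety with additive projection $L$ has no
arithmetic quotient, by Remark~\ref{rem:arith}. So (iii) follows from
Lemma~\ref{lem:heavy}.
\end{proof}

\begin{prop}\label{prop:curve}
Let $V\subseteq G_n$ be free of dimension $n$, and suppose that its additive
projection $X$ is a curve. Then, after a change of coordinates, $V$ has a spread
sequence.
\end{prop}

\begin{proof}
A component of the geometric generic fibre of $V\to X$ is a hypersurface
$\sum_bc_bw^b=0$. It has at least two terms, and the $c_b$ are non-zero algebraic
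functions on $X$. After a change of coordinates, the differences of the exponents
$b$ span $\Q^r\times\{0\}$, and the indices after $r$ are algebraic-exponential
blocks. By Proposition~\ref{prop:algexp}, we may assume that $r=n$.

Choose a place at which $z$ has a pole, and a parameter $t\to\infty$ in which $z$
and the $c_b$ are meromorphic. Write $z=\lambda t^\rho+O(t^{\rho-1})$ with
$\lambda\ne0$. The numbers $b\cdot\lambda$ are not all equal. Grouping terms by
their value $\mu=b\cdot\lambda$, write
\[
F(t)=\sum_bc_b(t)e^{b\cdot z(t)}=\sum_\mu e^{\mu t^\rho}F_\mu(t).
\]
Each $F_\mu$ is non-zero, by freeness and Ax's theorem, and satisfies
$\log|F_\mu(t)|\le o(|t|^\rho)$. Its logarithmic mean on $|t|=s$ is convex in
$\log s$, so it is bounded below by $-O(\log s)$. Hence
$s^{-\rho}\log|F_\mu(st)|\to0$ in $L^1_{\rm loc}(\C^\times)$ as $s\to\infty$.

It follows that $s^{-\rho}\log|F(st)|$ converges locally in measure to
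$\max_\mu\Re(\mu t^\rho)$. These functions are subharmonic and locally bounded
above, so they converge in $L^1_{\rm loc}$. The limit is not harmonic on
$1<|t|<2$. Thus $F$ has $\gg s^\rho$ zeros in $s<|t|<2s$, counted with
multiplicity. The Wronskian of the terms of $F$ is an exponential times a
non-zero algebraic function, so the multiplicities of large zeros are bounded.

We obtain, for all large $R$, a set $S_R$ of $\gg R$ exponential points of $V$
with distinct values of $z$ and $|z|\asymp R$, all near the chosen place.
Conditions (i) and (ii) are clear. If (iii) fails, Lemma~\ref{lem:heavy} and
Remark~\ref{rem:arith} give a curve $Z$ over $\Q$, not a line, with $\gg R$
integer points of size $O(R)$ for arbitrarily large $R$. This contradicts the
bound $O(R^{2/3})$.
\end{proof}

\subsection{Dominant blocks}

A sequence of irreducible varieties $V_\nu\subseteq G_n$ is \emph{eventually
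free} if, for each non-zero $a\in\Z^n$, both $a\cdot z$ and $w^a$ are
non-constant on $V_\nu$ for all large $\nu$.

\begin{prop}\label{prop:generic}
Let $V_\nu\subseteq G_n$ be an eventually free sequence of bounded complexity.
Suppose that each $V_\nu$ has a dominant block $\{1,\dots,r\}$ followed by
exponential blocks. Let $\kappa,C>0$ and $R_\nu\to\infty$. Let $S_\nu$ be a
finite set of at least $R_\nu^{r-1+\kappa}$ exponential points of $V_\nu$ with
$|z|\le R_\nu^C$, whose vectors $(\Im z_1,\dots,\Im z_r)$ lie in
$[-R_\nu,R_\nu]^r$ and have mutual distances at least $1$.

Then there is $\kappa'>0$ such that, for every $D$ and all large $\nu$, every
polynomial in $(z,w)$ of degree at most $D$ which does not vanish on $V_\nu$
vanishes at no more than $R_\nu^{-\kappa'}\#S_\nu$ points of $S_\nu$.
\end{prop}

\begin{proof}
We use induction on $n\ge r$. Let $Y\subsetneq V_\nu$ be the zero set of the
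polynomial. It has bounded complexity and dimension less than $n$.

Suppose that $n=r$. The set of $k\in\R^r$ such that $(u-2\pi ik,e^u)\in Y$ for
some $u$ with $\Im u\in[0,2\pi)^r$ belongs to a definable family. It lies in a
countable union of complex submanifolds of $\C^r$ of dimension less than $r$, so
it has empty interior in $\R^r$. It therefore contains $O(R_\nu^{r-1})$ integer
points of size $O(R_\nu)$. The map $(z,w)\mapsto k(z,w)$ has fibres of bounded
size on $S_\nu$, so we can take $\kappa'=\kappa/2$.

Now let $n>r$. Let $V'_\nu$ be the closure of the image of $V_\nu$ in $G_{n-1}$.
Then $V_\nu=\widetilde V_\nu\times\Gm$, with $\widetilde V_\nu\to V'_\nu$
dominant and generically finite, and $S_\nu$ injects into $V'_\nu$. Let
$\kappa''$ be the exponent given by induction for these projections. By
Proposition~\ref{prop:cover} with $\epsilon=\kappa''/3C$, the set $S_\nu\cap Y$
is covered by $O(R_\nu^{\kappa''/3})$ varieties $Y'\subseteq Y$ of bounded
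complexity. Each is $A$-typical for some $A$ in a finite set which does not
depend on $\nu$.

We claim that, for large $\nu$, no $Y'$ dominates $V'_\nu$. Suppose that one
does. Then $\dim Y'=n-1$, so typicality gives $\dim Y'_A\le\dim A-1$. In
particular $A\ne0$. A non-zero integer vector $a\in A$ with $a_n=0$ would make
$w^a$ constant on $V'_\nu$, which is impossible for large $\nu$. So $A$ is
spanned by a single integer vector $a$, and $Y'_A$ is a point. Then $a\cdot z$ is
constant on $Y'$. Since $Y'$ dominates $\widetilde V_\nu$, this function is
constant on $V_\nu$, which is again impossible for large $\nu$.

Each $Y'$ therefore maps into a proper subvariety of $V'_\nu$ of bounded
complexity, and contains at most $R_\nu^{-\kappa''}\#S_\nu$ points of $S_\nu$. We
can take $\kappa'=\kappa''/2$.
\end{proof}

The next lemma supplies the sets $S_\nu$. It is the construction of
\cite{BM17,AKM23}, with the growth of the further coordinates recorded.

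\begin{lem}\label{lem:BM}
Let $V\subseteq G_n$ be irreducible of complexity at most $D$, with a dominant
block $\{1,\dots,r\}$ followed by algebraic-exponential blocks. There is
$C=C(n,D)$ such that, for all large $R$, the variety $V$ contains at least
$R^{r-1/2}$ exponential points with $|z|\le R^C$ whose vectors
$(\Im z_1,\dots,\Im z_r)$ lie in $[-R,R]^r$ and have mutual distances at least
$1$.
\end{lem}

\begin{proof}
Put $x=(z_1,\dots,z_r)$. The tuples $\alpha=(w_1,\dots,w_r)$ and
$g=(z_{r+1},\dots,z_n)$ are algebraic functions of $x$, with minimal polynomials
of degree bounded in terms of $n$ and $D$. Choose a polynomial $\Delta(x)\ne0$
outside whose zero set they are unramified, and which is divisible by all
non-zero coefficients of these minimal polynomials. Choose $y\in\R^r$ with
$|y|=1/2$ such that the leading form of $\Delta$ does not vanish at $iy$.

For some $\eta\in(0,1/2)$ and all large $R$, there is a holomorphic branch of
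$(\alpha,g)$ on the ball $B(iRy,\eta R)$, on which $|\alpha_j|^{\pm1}$ and $|g|$
are at most $R^{C-1}$. By the Borel--Carath\'eodory and Cauchy inequalities, a
suitable branch of $\log\alpha$ is $O(\log R)$ on $B(iRy,\eta R/2)$, with
derivative $O(\log R/R)$. For each $k\in\Z^r$ with
$2\pi ik\in B(iRy,\eta R/4)$, the map $x\mapsto2\pi ik+\log\alpha(x)$ is then a
contraction of a ball of radius $O(\log R)$ about $2\pi ik$. Its fixed point
gives the exponential point $(x,g(x),\alpha(x),e^{g(x)})$ of $V$. Among these
points we can choose $\gg(R/\log R)^r$ with the required separation.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:towers}]
Apply Proposition~\ref{prop:generic} with $V_\nu=V$. No polynomial which is
non-zero on $V$ vanishes on all the given points.
\end{proof}

We prove Theorem~\ref{thm:main} by induction on the dimension of the additive
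projection of $V$. Let $I$ be the last block which is not algebraic-exponential;
there is one, because $z_1$ is not constant. If $I$ is initial, the theorem
follows from Propositions~\ref{prop:algexp}, \ref{prop:linear}
and~\ref{prop:curve}. So we assume from now on that $I$ is dominant. Let $n'$ be
the number of indices before $I$, and put $K'=K_{n'}$ and $E'=E_{n'}$.

\subsection{Normalising the last block}

Suppose that $\#I>1$ and that a non-trivial monomial in $w_I$ lies in $K'$. After
a change of coordinates within $I$, this monomial is the first coordinate of
$w_I$. Then $I$ splits into two dominant blocks, the first of which is a
singleton. We replace $I$ by the second block and repeat. In the end, one of the
following holds:
\begin{enumerate}
\item[(a)] the coordinates $w_I$ are multiplicatively independent modulo
$K'^\times$;
\item[(b)] $I$ is a singleton and $w_I\in K'$.
\end{enumerate}

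Next suppose that a non-zero integer combination $z^*$ of the $z_j$ with $j>n'$
lies in $K'$. It must involve some index $j$ after $I$. It is algebraic over
$E'(z_I)$, and $z_I$ is algebraically independent over $K'$, so $z^*\in E'$. Let
$w^*$ be the corresponding monomial. The coordinates $z_I$ and the $w_l$ with $l$
after $I$ form a transcendence basis of $K_n$ over $K'$, and they still do if
$w_j$ is replaced by $w^*$. So we may replace $(z_j,w_j)$ by $(z^*,w^*)$, and move
this index in front of $I$ as an algebraic-exponential block. This preserves (a)
and (b). After finitely many such steps,
\begin{equation}\label{eq:indep}
\text{the $z_j$ with $j>n'$ are $\Q$-linearly independent modulo $K'$.}
\end{equation}

Let $V'$ be the closure of the image of $V$ in $G_{n'}$. It is a point if $n'=0$.
Otherwise it is free and triangular, and its additive projection has smaller
dimension than that of $V$. So exponential points are dense in $V'$. Fix a
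non-zero regular function $Q$ on $V$. We must find an exponential point of $V$ at
which $Q\ne0$.

\subsection{Case (a)}

Every component of the geometric generic fibre of $V\to V'$ has a dominant block
followed by algebraic-exponential blocks, and $Q$ does not vanish on it. By (a)
and \eqref{eq:indep}, no function $a\cdot z$ or $w^a$, with
$a\in\Z^{n-n'}\setminus\{0\}$, is constant on it. Each of these countably many
conditions is constructible, so each holds for all components of the fibres over
some non-empty open subset of $V'$.

Choose an exponential point $p_\nu\in V'$ in the intersection of the first $\nu$
of these open sets, and a component $V_\nu$ of the fibre over $p_\nu$. The
sequence $(V_\nu)$ is eventually free and has bounded complexity. For each $\nu$,
apply Lemma~\ref{lem:BM} to $V_\nu$ with some sufficiently large $R_\nu\ge\nu$.
By Proposition~\ref{prop:generic}, for large $\nu$ the function $Q$ does not
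vanish at all the resulting points. Together with $p_\nu$, such a point is an
exponential point of $V$.

\subsection{Case (b)}

Write $t=z_I$ and $\phi=w_I\in K'$. Let $(z',w')$ be the coordinates before $I$,
and let $(g,v)=(g_1,\dots,g_m,v_1,\dots,v_m)$ be those after $I$. Then $g$ is
algebraic over $E'(t)$, and $v$ is algebraically independent over $K'(t)$. Write
\[
Q=\sum_{b\in\mathcal M}c_bv^b,
\]
where $\mathcal M\subseteq\Z^m$ is finite and the $c_b$ are non-zero and
algebraic over $K'(t)$.

Expand the $g_j$ and the $c_b$ as Puiseux series at $t=\infty$. The coefficients
of the $g_j$ lie in $E'$, and those of the $c_b$ lie in $K'$. Since these series
are algebraic, their coefficients, together with $\phi^{\pm1}$, are regular
functions on an irreducible variety $\widetilde V'$ which is dominant and
generically finite over $V'$. Specialising at a point of $\widetilde V'$ gives
algebraic, hence convergent, series which parametrise points of $V$.

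For $b,b'\in\mathcal M$, let $h_{bb'}$ be the part of $(b-b')\cdot g$ with
positive exponents. Write $b\sim b'$ if $h_{bb'}\in\Q t$, and let $N\ge1$ be a
common denominator of the rational numbers which occur in this way. Let $\rho_0$
be a positive bound for the exponents in the $h_{bb'}$. Let $M$ be given by
Lemma~\ref{lem:means} for $\rho_0$ and $\eta=1/\#\mathcal M$.

Given a point $p\in\widetilde V'$ and a logarithm $t_0$ of $\phi(p)$, put
$t_k=t_0+2\pi iNk$ for $k\in\mathbb N$. Let $P_{bb'}(k)$ be the part with
positive exponents in the expansion of $h_{bb'}(t_k)$ in powers of $k$.

\begin{lem}\label{lem:choice}
Every non-empty open subset of $\widetilde V'$ contains a point $p$, lying over
an exponential point of $V'$, such that $MP_{bb'}\notin2\pi i\Z[k]$ whenever
$b\not\sim b'$.
\end{lem}

\begin{proof}
Fix $b\not\sim b'$ and put $h=h_{bb'}$. If $h$ has a non-integral exponent, the
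largest such exponent also occurs in $P_{bb'}$, provided that its coefficient
does not vanish at $p$. This is an open condition.

Otherwise $h=\gamma t^\rho+\gamma't^{\rho-1}+\cdots$ is a polynomial without
constant term, with $\gamma\ne0$. Suppose that $MP_{bb'}\in2\pi i\Z[k]$ at $p$.
The coefficient of $k^\rho$ gives
\begin{equation}\label{eq:cond1}
e^{\theta}=1\text{ at }p,\qquad\text{where }\theta=M\gamma(2\pi iN)^\rho\in E'.
\end{equation}
If $\theta$ is constant, then $\theta=2\pi il$ for a non-zero integer $l$. In
this case $\rho\ge2$, since $b\not\sim b'$. The coefficient of $k^{\rho-1}$ in
$MP_{bb'}$ is $(\rho lt_0+\theta')/N$, where
$\theta'=NM\gamma'(2\pi iN)^{\rho-1}\in E'$. Hence
\begin{equation}\label{eq:cond2}
\phi^{\rho l}e^{\theta'}=1\text{ at }p.
\end{equation}
So it is enough to avoid finitely many equations $\phi^je^\theta=1$, with
$j\in\Z$ and $\theta\in E'$, where $j\ne0$ or $\theta\notin\C$.

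From the elements $\theta$ which occur, choose a basis $\xi_1,\dots,\xi_s$ of
their $\Q$-span modulo $\C+\sum\Q z'_i$. Adjoin the $\xi_i$ to $V'$ as
algebraic-exponential blocks, with multiplicative coordinates $y_1,\dots,y_s$.
The resulting variety $V''$ is free and triangular, and its additive projection
has the same dimension as that of $V'$. By induction, its exponential points are
dense. Their preimage under the dominant and generically finite map
$\widetilde V'\times\Gm^s\to V''$ is then dense too.

For each of our equations, there are an integer $q\ge1$, a constant $c$ and
integer vectors $a,a'$ with $q\theta=c+a\cdot z'+a'\cdot\xi$. On the dense set
just found,
\[
(\phi^je^\theta)^q=e^c\,\phi^{jq}\,w'^{\,a}\,y^{a'}.
\]
The right-hand side is not constant on $\widetilde V'\times\Gm^s$. This is clear
if $a'\ne0$. If $a'=0$, then $(j,a)\ne0$, and it follows from the freeness of
$V$. So all the equations can be avoided simultaneously, inside any given open
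set.
\end{proof}

If $b\sim b'$ and $b\ne b'$, then $(b-b')\cdot g-h_{bb'}$ is not constant in $t$,
by \eqref{eq:indep}. Choose $p$ by Lemma~\ref{lem:choice} so that this remains
true after specialisation, and so that no $c_b$ specialises to $0$. From now on,
all series are specialised at $p$. For large $k$, taking $t=t_k$ and
$v=e^{g(t_k)}$ gives an exponential point of $V$. Suppose that $Q$ vanishes at
all these points.

Let $b_1,\dots,b_s$ represent the classes of $\sim$. For $b\sim b_i$, write
$h_{bb_i}=\lambda_bt$. Then $e^{\lambda_bt_k}=e^{\lambda_bt_0}$, by the choice of
$N$. So our assumption reads
\begin{equation}\label{eq:vanish}
\sum_{i=1}^sC_i(t_k)\,e^{b_i\cdot g(t_k)}=0,\quad\text{where}\quad
C_i(t)=\sum_{b\sim b_i}e^{\lambda_bt_0}c_b(t)\,e^{(b-b_i)\cdot g(t)-\lambda_bt}.
\end{equation}
The exponents in $C_i$ contain no positive powers of $t$, so $C_i$ is a
convergent Puiseux series at infinity. Their differences are non-constant, so
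$C_i\ne0$ by Ax's theorem. The $i$-th term of \eqref{eq:vanish} is therefore
\[
(\gamma_i+o(1))\,k^{\beta_i}e^{P_i(k)},
\]
where $\gamma_i\ne0$, $\beta_i\in\Q$, and $P_i$ is the part of $b_i\cdot g(t_k)$
with positive exponents in $k$. Note that $P_i-P_j=P_{b_ib_j}$.

Any two of the functions $\beta_i\log k+\Re P_i(k)$ either coincide or have a
difference which tends to $\pm\infty$. Let $J$ be the set of indices for which
this function is eventually largest, and choose $j\in J$ with $|\gamma_j|$
maximal. Dividing \eqref{eq:vanish} by $k^{\beta_j}e^{P_j(k)}$, we get
\[
\gamma_j+\sum_{i\in J\setminus\{j\}}\gamma_i\,e^{P_i(k)-P_j(k)}\longrightarrow0.
\]
For $i\in J\setminus\{j\}$, the function $P_i-P_j$ is purely imaginary. By
Lemmas~\ref{lem:means} and~\ref{lem:choice}, the mean of its exponential has
absolute value less than $1/\#\mathcal M$. Averaging over $k$ gives
$|\gamma_j|\le|\gamma_j|(\#J-1)/\#\mathcal M<|\gamma_j|$, a contradiction. This
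finishes case (b), and with it the proof of Theorem~\ref{thm:main}.\qed

\section{Applications}\label{sec:appl}

We begin with a Nullstellensatz for the three kinds of first block.

\begin{coro}\label{cor:null}
Let $V\subseteq G_n$ be free of dimension $n$, with additive projection $X$.
Suppose that $X=\Ga^n$, or that $X$ is a curve, or that $V$ is a rotund product
$L\times W$ with $L$ linear and defined over $\R$. Let $g_1,\dots,g_m$ be regular
functions on $X$ such that $z_1,\dots,z_n,g_1,\dots,g_m$ are $\Q$-linearly
independent modulo $\C$. If $Q\in\C[V][v_1,\dots,v_m]$ satisfies
$Q(z,e^z,e^{g_1(z)},\dots,e^{g_m(z)})=0$ at all exponential points of $V$, then
$Q=0$.
\end{coro}

\begin{proof}
Adjoin the $g_j$ as algebraic-exponential blocks. The resulting variety is free
and triangular, and Theorem~\ref{thm:main} applies.
\end{proof}

For $m=0$ and the surface $z_1^9+z_2^9=1$, $w_1+w_2=1$, this says that no
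non-zero polynomial in $z$ and $e^z$ vanishes at all solutions of
\eqref{eq:MM}. That is the statement asked about in \cite{MM24}.

Next we turn to towers. Let $x=(x_1,\dots,x_r)$ and $h_1,\dots,h_r\in\R(x)$. For
$l=1,\dots,m$, let $g_l$ be a real polynomial in $x$ and in variables $c_j,s_j$
with $j<l$. Define functions $\Gamma_l(x)$ recursively, by substituting
$c_j=\cos\Gamma_j$ and $s_j=\sin\Gamma_j$ in $g_l$.

\begin{coro}\label{cor:trig}
Suppose that the functions $(1+ih_j)/(1-ih_j)$ are multiplicatively independent
modulo constants. Suppose also that $x_1,\dots,x_r,g_1,\dots,g_m$ are
$\Q$-linearly independent modulo constants and the relations $c_j^2+s_j^2=1$.
Then the points
\[
(x,e^{i\Gamma_1(x)},\dots,e^{i\Gamma_m(x)}),
\]
where $x$ runs through the real solutions of $\tan x_j=h_j(x)$
$(j=1,\dots,r)$, are Zariski dense in $\Ga^r\times\Gm^m$.
\end{coro}

\begin{proof}
Let $V\subseteq G_{r+m}$ be the closure of the variety parametrised by $x$ and
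$v\in\Gm^m$ through
\[
z_j=2ix_j,\quad w_j=\frac{1+ih_j(x)}{1-ih_j(x)},\quad z_{r+l}=ig_l,\quad
w_{r+l}=v_l,
\]
where $c_l=(v_l+v_l^{-1})/2$ and $s_l=(v_l-v_l^{-1})/2i$. The hypotheses say that
$V$ is free. It has a dominant block followed by exponential blocks.

For large $R$, the $h_j$ have no poles on some real ball of radius $\gg R$ inside
$[-R/2,R/2]^r$. Take $k\in(2\Z)^r$ such that the cube
$\pi k+[-\pi/2,\pi/2]^r$ lies in this ball. By Brouwer's theorem, the map
$x\mapsto\pi k+(\arctan h_j(x))_j$ has a fixed point in the cube. This gives
$\gg R^r$ separated real solutions. On them the $\Gamma_l$ are real, so all sines
and cosines are bounded, and $|z|\le R^C$. The proof of Theorem~\ref{thm:towers}
shows that the corresponding exponential points are Zariski dense in $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tan}]
Take $r=1$, $h_1=x$, $g_1=x^2$ and $g_{l+1}=xs_l$ in Corollary~\ref{cor:trig}.
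\end{proof}

\begin{rem}\label{rem:limit}
Our method needs the growth condition in Theorem~\ref{thm:towers}. For
$\alpha\in\C^\times$, consider the variety in $G_4$ given by
\[
w_1=z_1,\qquad z_2=iz_1,\qquad z_3=\tfrac12(w_2+w_2^{-1}),\qquad
z_4=\tfrac\alpha2(w_3+w_3^{-1}).
\]
It is free and rotund, with a dominant block followed by three exponential
blocks. Zilber's conjecture implies that
$\alpha\cosh(\cos z)\notin2\pi i\Z$ for infinitely many solutions of $e^z=z$.
There are only $O(R)$ such solutions with $|z|\le R$, while $\cos z$ is
exponentially large on them, so point counting gives nothing. We do not know how
to prove this consequence of the conjecture.
\end{rem}

\end{document}
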